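\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\Qc{\mathcal{Q}}
\def\Mc{\mathcal{M}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sgn}}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{Optimal Iteration Bounds for Chebyshev Greedy\\ Approximation with Wavelets in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We address the number of iterations that the Weak Chebyshev Greedy Algorithm (WCGA), the extension of Orthogonal Matching Pursuit to Banach spaces, needs to match the best $m$-term approximation error in $L_p$. Temlyakov asked in 2003 whether $O(m)$ iterations suffice for the Haar system. The answer was known to be positive for $1<p\le2$, while for $p>2$ the best bound was $O(m^{2-2/p})$. We prove that $O(m)$ iterations suffice for every $2<p<\infty$, which settles the problem. The result holds for rapidly decaying wavelet systems in any dimension. It also holds when the algorithm starts from an arbitrary support, whatever the number of wrong atoms in that support.

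We then consider bases without spatial localization. For every greedy basis of $L_p(0,1)$ with $p>2$, we show that $O(m(\log m)^{(p-2)/(p-1)})$ iterations suffice. A similar bound holds for the tensor-product Haar system. Hence, the power $2-2/p$ can be lowered to $1$, up to logarithms, in both cases.
\end{abstract}

\section{Introduction}

A sparse representation expresses a signal $f$ with a small number of atoms of a dictionary $\Psi=\{\psi_i\}$. When the error is measured in $L_p$, the benchmark is the best $m$-term error
\begin{align}\tag{$P_m$}
\sigma_m(f)\triangleq\inf_{|S|\le m}\ \inf_{\alpha}\ \Big\|f-\sum_{i\in S}\alpha_i\psi_i\Big\|_p .
\end{align}
Since the search over $S$ is combinatorial, one usually builds the support one atom at a time. For $p=2$, the standard procedure is Orthogonal Matching Pursuit (OMP). Its counterpart in Banach spaces is the Weak Chebyshev Greedy Algorithm (WCGA) \cite{Tem01}, which is defined in the same way for all dictionaries. Its efficiency is measured by the number of iterations $n$ after which the residual $r_n$ obeys the Lebesgue-type inequality
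\begin{align}\label{eq:leb}
\|r_n\|_p\le C\,\sigma_m(f)\qquad\text{for all } f\in L_p .
\end{align}
For a basis, $n\ge m$ is necessary, since \eqref{eq:leb} forces the exact recovery of $m$-term signals.

In this paper, we focus on wavelet dictionaries. For the Haar system, thresholding the coefficients achieves \eqref{eq:leb} with $n=m$ \cite{Tem98}, but thresholding is specific to bases and performs poorly for some of them. It is therefore natural to ask whether the general-purpose algorithm does as well, up to a constant factor in $n$. This is Open Problem 7.2 of Temlyakov \cite[p.~91]{Tem03}: \emph{does WCGA with the Haar system satisfy \eqref{eq:leb} with $n=O(m)$?}

The known results are as follows. In \cite{Tem14}, Temlyakov answered positively for $1<p\le2$, and obtained $n=O(m^{2-2/p})$ for $p>2$. Dilworth, Garrig\'os, Hern\'andez, Kutzarova and Temlyakov \cite{DGHKT} extended both bounds to all greedy bases of $L_p(0,1)$. They left open whether the power $2-2/p$ is optimal, both for Haar systems and for greedy bases. Related results can be found in \cite{Gar22} and in the survey \cite{AAT24}. We are not aware of any improvement of this power.

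We prove that, for every $2<p<\infty$ and every $\eps\in(0,1]$,
\begin{align}\label{eq:main}
n\ge C\,\eps^{-p/(p-1)}\,m\quad\Longrightarrow\quad\|r_n\|_p\le(1+\eps)\,\sigma_m(f).
\end{align}
This holds for the Haar system and, more generally, for rapidly decaying wavelet systems. The order in $m$ is optimal, and Problem 7.2 thus has a positive answer for all $1<p<\infty$. We also derive bounds of the form $m(\log m)^\beta$ for all greedy bases and for the tensor-product Haar system.

Our analysis has a parallel in an idea that Herzet, Soussen, Idier and Gribonval \cite{HSIG13} developed for OMP, following \cite{SGIH13}. They regard the algorithm at an intermediate iteration as a new run, informed by the current support. The atoms of this support, right or wrong, are projected out. What is left is then bounded by quantities that do not depend on which atoms were selected. In $L_p$, the obstacle is that the projection is nonlinear, so that the local geometry changes with the residual. We show that, throughout a run, this geometry is controlled by one function, which is determined by the residual at the start of the run.

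Sections \ref{sec:not} and \ref{sec:alg} fix the notations and recall the algorithm. Section \ref{sec:main} states our results and compares them with earlier work. The proofs occupy Sections \ref{sec:red} to \ref{sec:unc} and the appendices.

\section{Notations}\label{sec:not}

Unless stated otherwise, $2<p<\infty$, and $p'=p/(p-1)$. Functions are real-valued, are defined on a measurable set $\Omega\subset\R^d$, and are extended by zero to $\R^d$. We write $\scal{u,v}=\int uv$ and $J(u)=|u|^{p-2}u$. Depending on its argument, $|\cdot|$ stands for the absolute value, the maximum norm of $\R^d$, the cardinality or the volume. For a cube $I$, $\lambda I$ is its concentric dilate by the factor $\lambda$. The uncentered Hardy--Littlewood maximal operator over cubes is denoted by $\Mc$. It is bounded on $L_q(\R^d)$ for $1<q<\infty$.

The dictionary $\Psi=\{\psi_i\}$ is always an unconditional basis of $L_p(\Omega)$ with $\|\psi_i\|_p=1$, and the $\psi_i^*$ are its biorthogonal functions. For a finite index set $A$, we set
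\[
\Psi_A\triangleq\operatorname{span}\{\psi_i:i\in A\},\qquad P_Au\triangleq\sum_{i\in A}\scal{u,\psi_i^*}\psi_i,\qquad U\triangleq\sup_A\|P_A\|_{L_p\to L_p}.
\]
For a coefficient sequence $\alpha$, $\alpha_A$ is its restriction to $A$. The letter $C$ denotes constants that may change from line to line. They depend only on $p$, $d$, the constants attached to $\Psi$, and the weakness parameter $\tau$ introduced below.

\section{WCGA and WCGA$_\Qc$}\label{sec:alg}

In this section, we recall the selection rule of WCGA. As in \cite{HSIG13}, we allow any finite initial support $\Qc_0=\Qc$, and we call the resulting procedure WCGA$_\Qc$. The usual algorithm corresponds to $\Qc=\emptyset$.

Fix $\tau\in(0,1]$. At iteration $t\ge0$, the residual $r_t$ is the difference between $f$ and its best $L_p$ approximation from $\Psi_{\Qc_t}$. Let
\[
e_t\triangleq\|r_t\|_p,\qquad M_t\triangleq\sup_i|\scal{J(r_t),\psi_i}|.
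\]
If $r_t=0$, the algorithm stops and all later residuals are zero. Otherwise it sets $\Qc_{t+1}=\Qc_t\cup\{j_t\}$, where $j_t$ is any index such that
\begin{align}\label{eq:sel}
|\scal{J(r_t),\psi_{j_t}}|\ge\tau M_t .
\end{align}
Our results hold for every admissible choice. The optimality of the approximation gives
\begin{align}\label{eq:orth}
\scal{J(r_t),v}=0\qquad\text{for all }v\in\Psi_{\Qc_t}.
\end{align}
Since $M_t>0$ when $r_t\ne0$, no index is selected twice. The sequence $e_t$ is nonincreasing. We call \emph{window} a set $T=\{t_0,\dots,t_0+N-1\}$ of consecutive iterations with nonzero residuals. On $T$, the algorithm is a run of WCGA$_{\Qc_{t_0}}$ with input $r_{t_0}$.

By Taylor's formula, $|a-b|^p\le|a|^p-pJ(a)b+c_p(|a|^{p-2}b^2+|b|^p)$ for all real $a,b$, with $c_p\triangleq p(p-1)2^{p-3}\ge1$. Comparing $r_{t+1}$ with $r_t\pm\lambda\psi_{j_t}$, we obtain, for all $\lambda\ge0$,
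\begin{align}\label{eq:step}
e_t^p-e_{t+1}^p\ge p\tau\lambda M_t-c_p(\lambda^2\kappa_t+\lambda^p),\qquad \kappa_t\triangleq\int|r_t|^{p-2}\psi_{j_t}^2 .
\end{align}
We refer to $\kappa_t$ as the \emph{curvature} at iteration $t$.

Finally, the natural benchmark for WCGA$_\Qc$ counts only the atoms outside $\Qc$:
\[
\sigma_{m,\Qc}(f)\triangleq\inf\big\{\|f-f^\star\|_p:\ f^\star\in\Psi_S,\ |S\setminus\Qc|\le m\big\}.
\]
Clearly $\sigma_{m,\Qc}(f)\le\sigma_{m,\emptyset}(f)=\sigma_m(f)$.

\section{Context and Main Results}\label{sec:main}

\subsection{Results and state-of-the-art bounds for wavelet systems}

Recall that a basis is \emph{greedy} if and only if it is unconditional and democratic \cite{KT99}. Democratic means that $\|\sum_{i\in A}\psi_i\|_p\le C\|\sum_{i\in B}\psi_i\|_p$ whenever $|A|=|B|$. The Haar basis is greedy \cite{Tem98}. The earlier bounds can be summarized as follows.

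\begin{theorem}[Temlyakov \cite{Tem14}, Dilworth \emph{et al.} \cite{DGHKT}]\label{th:known}
Let $\Psi$ be the Haar basis, or any normalized greedy basis, of $L_p(0,1)$. Then WCGA satisfies \eqref{eq:leb} with $n=O(m)$ if $1<p\le2$, and with $n=O(m^{2/p'})$ if $2<p<\infty$.
\end{theorem}

For $p>2$, the proofs of this theorem rely on the modulus of smoothness of $L_p$. In terms of \eqref{eq:step}, this amounts to using H\"older's bound $\kappa_t\le e_t^{p-2}$ at every iteration. We will show that the curvature is much smaller on average, for the following class of dictionaries.

\begin{defi}[Wavelet system]\label{def:wav}
The basis $\Psi$ is a wavelet system if each index $i$ is attached to a dyadic cube $I_i$, with center $x_i$ and side $\ell_i$, and the following conditions hold.
\begin{itemize}
\item[\emph{(W1)}] At most $H$ indices are attached to any one cube, and
\[
|\psi_i(x)|\le|I_i|^{-1/p}\,\omega(|x-x_i|/\ell_i),\qquad|\psi_i^*(x)|\le|I_i|^{-1/p'}\,\omega(|x-x_i|/\ell_i),
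\]
where $\omega$ is nonincreasing on $[0,\infty)$ and $\xi^k\omega(\xi)$ is bounded for every $k\ge0$.
\item[\emph{(W2)}] For every $1<q<\infty$, the projections $P_A$ are uniformly bounded on $L_q(\Omega)$.
\end{itemize}
\end{defi}

For the Haar system on $(0,1)$, (W1) holds with $H=2$ and $\omega=\one_{[0,1/2]}$. Condition (W2) is the classical unconditionality of this system in $L_q$ \cite{KS89}. The definition also covers the isotropic Haar system in $d$ variables, and the regular Daubechies, spline and Meyer wavelet bases of $L_p(\R^d)$ \cite{Meyer92}. Our main result reads as follows.

\begin{theorem}[Linear iteration bound for wavelet systems]\label{th:main}
Let $2<p<\infty$ and let $\Psi$ be a wavelet system. There is a constant $C$ such that, for all $f\in L_p(\Omega)$, all finite $\Qc$, all $m\ge1$ and all $\eps\in(0,1]$, the residuals of WCGA$_\Qc$ satisfy
\[
\|r_n\|_p\le(1+\eps)\,\sigma_{m,\Qc}(f)\qquad\text{for all }n\ge C\eps^{-p'}m .
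\]
\end{theorem}

This theorem is proved in Sections \ref{sec:red} and \ref{sec:wav}. With $\Qc=\emptyset$ it gives \eqref{eq:main}. Together with Theorem \ref{th:known} for $p\le2$, it solves Problem 7.2 of \cite{Tem03}. It also yields a statement of exact recovery. If $f$ is a combination of $k$ atoms, of which $g<k$ belong to $\Qc$, then WCGA$_\Qc$ recovers $f$ within $C(k-g)$ iterations, however many wrong atoms $\Qc$ contains. At least $k-g$ iterations are needed.

\subsection{Results and state-of-the-art bounds for unconditional bases}

A greedy basis need not be localized in space. The tensor-product Haar system in $d\ge2$ variables is not a wavelet system in the above sense either, and the known bound for it is again $O(m^{2/p'})$ \cite[Example 4]{Tem14}. The next result applies to both cases.

\begin{theorem}[Nearly linear bound for unconditional bases]\label{th:unc}
Let $2<p<\infty$. Assume that, for some $h\ge0$ and all nonempty finite $A$,
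\begin{align}\label{eq:dem}
\Big\|\sum_{i\in A}\psi_i\Big\|_p\le C|A|^{1/p}\big(\log_2 2|A|\big)^h,
\end{align}
and let $\beta\triangleq p'(h+1-2/p)$. For each $\eps\in(0,1]$ there is a constant $C_\eps$ such that, for all $f$, $\Qc$ and $m\ge1$, the residuals of WCGA$_\Qc$ satisfy
\[
\|r_n\|_p\le(1+\eps)\,\sigma_{m,\Qc}(f)\qquad\text{for all }n\ge C_\eps\, m(\log_22m)^\beta .
\]
\end{theorem}

\begin{corollary}\label{cor}
For $2<p<\infty$, the conclusion of Theorem \ref{th:unc} holds:
\emph{(i)} with $\beta=\frac{p-2}{p-1}$, for every normalized greedy basis of $L_p(0,1)$;
\emph{(ii)} with $\beta=\frac{(d+1)(p-2)}{2(p-1)}$, for the tensor-product Haar basis of $L_p((0,1)^d)$.
\end{corollary}

Both statements are proved in Section \ref{sec:unc}. They answer the two questions of \cite{DGHKT} recalled in the introduction: the power $2/p'$ is optimal in neither case. We do not claim that these values of $\beta$ are optimal.

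\subsection{Relationships with earlier techniques}

The division into informed runs, and the restriction of all $\ell_1$ estimates to the atoms that remain to be found, resemble the viewpoint of \cite{HSIG13}. Proposition \ref{prop:curv} below plays the role that the projected isometry bounds play there, although its proof is different. The observation that a small residual forces the large coefficients to have been selected is used in \cite{Zhang11,LT14,Tem14}. The analytic argument of Lemma \ref{lem:comm} is a weighted form of the nonlinear commutator estimate of Rochberg and Weiss \cite{RW83}. Iwaniec and Sbordone \cite{IS94} used such an estimate to study $p$-harmonic equations below their natural exponent. Lemma \ref{lem:RM} is the chaining argument of Rademacher and Menshov \cite{KS89}. The new ingredient is the control of the curvature along the greedy iterations.

\section{Reduction to a Bound on the Average Curvature}\label{sec:red}

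In this section, we reduce Theorems \ref{th:main} and \ref{th:unc} to a bound on the sum of the curvatures over a window. The first step shows that it suffices to control the smallest correlation in each window.

\begin{proposition}\label{prop:red}
Let $\Gamma$ be a nondecreasing function such that every window $T=\{t_0,\dots,t_0+N-1\}$ satisfies
\begin{align}\label{eq:win}
N^{1/p'}\min_{t\in T}M_t\le\Gamma(N)\,e_{t_0}^{p-1}.
\end{align}
If $n\ge1$, $\eps\in(0,1]$ and $e_n>(1+\eps)\sigma_{m,\Qc}(f)$, then
\[
n\le\big(2^{p+4}\,U\,\Gamma(n)/\eps\big)^{p'}m .
\]
\end{proposition}

The second step derives \eqref{eq:win} from the curvatures.

\begin{lemma}\label{lem:win}
Let $T=\{t_0,\dots,t_0+N-1\}$ be a window. Assume that, for some $C_0\ge0$, $\Lambda\ge1$ and $k_t\ge0$,
\begin{align}\label{eq:avg}
\kappa_t\le k_t+C_0M_t^{2-p'}\quad(t\in T),\qquad\sum_{t\in T}k_t\le\Lambda^2N^{2/p}e_{t_0}^{p-2}.
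\end{align}
Then $N^{1/p'}\min_{t\in T}M_t\le C\Lambda e_{t_0}^{p-1}$, where $C$ depends only on $p$, $\tau$ and $C_0$.
\end{lemma}

Lemma \ref{lem:win} is proved in Appendix \ref{app:red}. We will also use the standard inequalities
\begin{align}\label{eq:sq}
\Big(\sum_i|\alpha_i|^p\Big)^{1/p}\le\Big\|\Big(\sum_i\alpha_i^2\psi_i^2\Big)^{1/2}\Big\|_p\le2U\Big\|\sum_i\alpha_i\psi_i\Big\|_p
\end{align}
for finite sums. The first one follows from $p\ge2$ and $\|\psi_i\|_p=1$. For the second, average $\|\sum_i\pm\alpha_i\psi_i\|_p^p$ over all signs and apply Jensen's inequality pointwise.

\begin{IEEEproof}\emph{(Proposition \ref{prop:red})}
Choose $f^\star=\sum_{i\in S}\alpha_i\psi_i$ with $|S\setminus\Qc|\le m$ and $(1+\eps)\|f-f^\star\|_p<e_n$. Let $S_t\triangleq S\setminus\Qc_t$ index the atoms of $f^\star$ that are still missing at iteration $t\le n$. By \eqref{eq:orth},
\[
e_t^p=\scal{J(r_t),f}=\scal{J(r_t),f-f^\star}+\sum_{i\in S_t}\alpha_i\scal{J(r_t),\psi_i}\le\frac{e_t^p}{1+\eps}+M_t\|\alpha_{S_t}\|_1 .
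\]
Hence
\begin{align}\label{eq:low}
M_t\|\alpha_{S_t}\|_1\ge\eps e_t^p/2 .
\end{align}
The function $f^\star-(f-r_t)$ has norm at most $2e_t$, and its coefficient on $\psi_i$ is $\alpha_i$ for $i\in S_t$. By \eqref{eq:sq} and H\"older's inequality,
\begin{align}\label{eq:tail}
\|\alpha_B\|_1\le4U|B|^{1/p'}e_t\qquad\text{for all }B\subset S_t .
\end{align}

For $l\ge0$, set $E_l\triangleq2^{-l}e_0$ and $T_l\triangleq\{0\le t<n:E_l/2<e_t\le E_l\}$. The nonempty sets $T_l$ are windows, and they partition $\{0,\dots,n-1\}$. For $i\in S_0$, let $t(i)$ be the last $t<n$ such that $i\in S_t$, and let $B_l\triangleq\{i\in S_0:t(i)\in T_l\}$. Then $\sum_l|B_l|\le m$.

If $B_k$ is nonempty, it is contained in $S_t$ for $t=\min T_k$. Thus \eqref{eq:tail} gives $\|\alpha_{B_k}\|_1\le4U|B_k|^{1/p'}E_k$. For $t\in T_l$ we have $S_t\subset\bigcup_{k\ge l}B_k$, and therefore
\[
\|\alpha_{S_t}\|_1\le4UE_lY_l,\qquad Y_l\triangleq\sum_{k\ge l}2^{l-k}|B_k|^{1/p'} .
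\]
With \eqref{eq:low}, this yields $M_tY_l\ge\eps E_l^{p-1}/(2^{p+3}U)$ on $T_l$. Applying \eqref{eq:win} to $T_l$, we obtain
\[
|T_l|^{1/p'}\le2^{p+3}\,U\,\Gamma(n)\,Y_l/\eps .
\]
By Young's convolution inequality, $\sum_lY_l^{p'}\le2^{p'}\sum_k|B_k|\le2^{p'}m$. The result follows since $n=\sum_l|T_l|$.
\end{IEEEproof}

\section{Sufficiency of $O(m)$ Iterations for Wavelet Systems}\label{sec:wav}

In this section, we prove Theorem \ref{th:main}. It follows from Proposition \ref{prop:curv} below, which bounds the curvature in terms of an earlier residual and of the current correlation $M_t$. We set $\chi_i\triangleq|I_i|^{-1/p}\one_{I_i}$.

\begin{proposition}\label{prop:curv}
Let $\Psi$ be a wavelet system. There exist $s\in(p-2,p)$ and $C_0$, depending only on $p$, $d$ and $\Psi$, with the following property. For $t_0\le t$, for $W\triangleq(\Mc|r_{t_0}|^s)^{1/s}$ and for every index $i$,
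\begin{align}\label{eq:curv}
\int|r_t|^{p-2}\psi_i^2\le C_0\Big(\int W^{p-2}\chi_i^2+M_t^{2-p'}\Big).
\end{align}
\end{proposition}

Let us first deduce the theorem. Consider a window $T$ of length $N$ starting at $t_0$. Since $s<p$, the maximal theorem gives $\|W\|_p\le Ce_{t_0}$. The indices $j_t$ are distinct, and the dyadic cubes containing a given point are nested. Summing a geometric series as in \cite{Tem98}, we get pointwise
\[
\Big(\sum_{t\in T}\chi_{j_t}^2\Big)^{p/2}\le C\max_{t\in T}\chi_{j_t}^p\le C\sum_{t\in T}\chi_{j_t}^p .
\]
As $\|\chi_i\|_p=1$, H\"older's inequality yields
\[
\sum_{t\in T}\int W^{p-2}\chi_{j_t}^2\le\|W\|_p^{p-2}\Big\|\sum_{t\in T}\chi_{j_t}^2\Big\|_{p/2}\le CN^{2/p}e_{t_0}^{p-2}.
\]
Thus \eqref{eq:avg} holds with $k_t=C_0\int W^{p-2}\chi_{j_t}^2$ and a constant $\Lambda$. By Lemma \ref{lem:win}, \eqref{eq:win} holds with a constant function $\Gamma$. Proposition \ref{prop:red} then gives Theorem \ref{th:main}.

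The proof of Proposition \ref{prop:curv} requires two lemmas. The first one states that projections onto fine-scale atoms are bounded for slowly varying weights. For a dyadic cube $I$ with center $x_I$ and side $\ell$, and for $a,R\ge1$, let
\begin{align}\label{eq:phi}
\varphi(x)\triangleq a\log\Big(1+\frac{|x-x_I|}{R\ell}\Big).
\end{align}

\begin{lemma}\label{lem:wt}
There is a constant $C_1$ with the following property. For every $a\ge1$, one can choose $R=R(a)$ so that
\[
\|e^{\theta\varphi}P_Au\|_q\le C_1\|e^{\theta\varphi}u\|_q
\]
for all dyadic cubes $I$, all finite $A\subset\{i:\ell_i\le\ell\}$, all $\theta\in[-1,1]$, all $q\in[3/2,4p/3]$ and all complex-valued $u$ for which the right-hand side is finite. The constant $C_1$ does not depend on $a$.
\end{lemma}

The second lemma states that if $P_A$ annihilates $v$, then it nearly annihilates a localized power of $v$.

\begin{lemma}\label{lem:comm}
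Let $\varphi$ and $A$ be as in Lemma \ref{lem:wt}. Let $0<\eta\le1/8$, $s\triangleq p-\eta$ and $w\triangleq e^{-\eta\varphi}$. If $r\in L_p$, and $v$ is a finite combination of atoms with $P_Av=0$, then
\[
\big|\scal{J(r),P_A(|v|^{-\eta}v\,w)}\big|\le4C_1\eta\int(|r|^s+|v|^s)\,w .
\]
\end{lemma}

Here $|v|^{-\eta}v$ is zero where $v$ vanishes. Both lemmas are proved in Appendix \ref{app:wav}.

\begin{IEEEproof}\emph{(Proposition \ref{prop:curv})}
We fix the parameters in the following order:
\[
\eta\triangleq\min\Big\{\frac18,\frac{4^{-p}}{8C_1}\Big\},\qquad s\triangleq p-\eta,\qquad a\triangleq\frac{d+1}{\eta},\qquad R\triangleq R(a).
\]
Let $I\triangleq I_i$, with side $\ell$, and define $\varphi$ by \eqref{eq:phi}. Then
\[
w\triangleq e^{-\eta\varphi}=\Big(1+\frac{|x-x_I|}{R\ell}\Big)^{-d-1}\le C\sum_{k\ge0}2^{-k(d+1)}\one_{2^kI}.
\]
Write $\rho\triangleq r_{t_0}$, $r\triangleq r_t$ and $v\triangleq r-\rho$. Note that $v\in\Psi_{\Qc_t}$. Set
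\[
X\triangleq\int(|r|^s+|v|^s)\,w,\qquad Z\triangleq\int|\rho|^sw .
\]
The above bound on $w$ gives
\begin{align}\label{eq:Z}
\int w\le C|I|,\qquad Z\le C|I|\inf_IW^s .
\end{align}
In particular, $X$ is finite by H\"older's inequality. We estimate $\scal{J(r),u}$ from both sides, for the test function $u\triangleq|v|^{-\eta}v\,w$. Since $v$ is bounded, $u$ belongs to $L_1\cap L_p$.

\emph{Lower bound.} Where $|v|\ge2|\rho|$, the functions $r$ and $v$ have the same sign, and $|v|/2\le|r|\le3|v|/2$. At such points,
\[
J(r)|v|^{-\eta}v\ge2^{1-p}|v|^s\ge4^{-p}(|r|^s+|v|^s).
\]
Where $|v|<2|\rho|$, we have $|r|\le3|\rho|$. At such points, $|J(r)|\,|v|^{1-\eta}\le3^p|\rho|^s$ and $|r|^s+|v|^s\le2\cdot3^p|\rho|^s$. Integrating against $w$, we obtain
\begin{align}\label{eq:lb}
\scal{J(r),u}\ge4^{-p}X-2\cdot3^pZ .
\end{align}

\emph{Upper bound.} Since $\Psi$ is an unconditional basis, the series
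\[
\scal{J(r),u}=\sum_j\scal{u,\psi_j^*}\scal{J(r),\psi_j}
\]
converges absolutely. We split its indices into three groups.

The terms with $j\in\Qc_t$ vanish by \eqref{eq:orth}.

Next, consider the indices $j\notin\Qc_t$ with $\ell_j\le\ell$. For any finite set $A$ of such indices, we have $P_Av=0$, and the corresponding terms add up to $\scal{J(r),P_Au}$. By Lemma \ref{lem:comm} and a passage to the limit, this group contributes at most $4C_1\eta X\le4^{-p}X/2$.

Finally, consider the indices $j\notin\Qc_t$ with $\ell_j>\ell$. By (W1), for every dyadic length $\ell'$ and every $x$,
\begin{align}\label{eq:scale}
\sum_{j:\,\ell_j=\ell'}\omega(|x-x_j|/\ell')\le C .
\end{align}
Summing over $\ell'=2\ell,4\ell,\dots$, we get $\sum_{\ell_j>\ell}|\psi_j^*(x)|\le C|I|^{-1/p'}$. This group therefore contributes at most $CM_t|I|^{-1/p'}\|u\|_1$. Since $(1-\eta)/s+(p-1)/s=1$, H\"older's inequality and \eqref{eq:Z} give
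\[
\|u\|_1=\int|v|^{1-\eta}w\le CX^{(1-\eta)/s}|I|^{(p-1)/s}.
\]

\emph{Conclusion.} Combining these estimates with \eqref{eq:lb}, we find
\[
X\le CZ+CM_t|I|^{-1/p'}|I|^{(p-1)/s}X^{(1-\eta)/s}.
\]
Young's inequality absorbs the last factor into the left-hand side, so that $X\le CZ+C|I|(M_t|I|^{-1/p'})^{s/(p-1)}$. By \eqref{eq:Z},
\begin{align}\label{eq:loc}
(X/|I|)^{1/s}\le C\Big(\inf_IW+M_t^{1/(p-1)}|I|^{-1/p}\Big).
\end{align}
By (W1), we have $\psi_i^2\le C|I|^{-2/p}w$. As $p-2<s$, H\"older's inequality and \eqref{eq:loc} yield
\[
\int|r|^{p-2}\psi_i^2\le C|I|^{1-2/p}(X/|I|)^{(p-2)/s}\le C\Big(|I|^{1-2/p}\inf_IW^{p-2}+M_t^{(p-2)/(p-1)}\Big).
\]
This is \eqref{eq:curv}, because $(p-2)/(p-1)=2-p'$ and $\int\chi_i^2=|I|^{1-2/p}$.
\end{IEEEproof}

\section{Sufficiency of $O(m\log^\beta m)$ Iterations for Unconditional Bases}\label{sec:unc}

We now prove Theorem \ref{th:unc} and Corollary \ref{cor}. Without localization, we replace Proposition \ref{prop:curv} by a maximal inequality for the residuals, which holds for any dictionary.

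\begin{lemma}\label{lem:RM}
For any window $T=\{t_0,\dots,t_0+N-1\}$, the function $V\triangleq\max_{t\in T}|r_t|$ satisfies
\[
\|V\|_p\le(2\log_22N)^{2/p}\,e_{t_0}.
\]
\end{lemma}

The proof is given in Appendix \ref{app:unc}.

\begin{IEEEproof}\emph{(Theorem \ref{th:unc})}
For $t\in T$, we have $\kappa_t\le k_t\triangleq\int V^{p-2}\psi_{j_t}^2$. By H\"older's inequality, Lemma \ref{lem:RM}, \eqref{eq:sq} and \eqref{eq:dem},
\[
\sum_{t\in T}k_t\le\|V\|_p^{p-2}\Big\|\Big(\sum_{t\in T}\psi_{j_t}^2\Big)^{1/2}\Big\|_p^2\le C(\log_22N)^{2(h+1-2/p)}N^{2/p}e_{t_0}^{p-2}.
\]
Lemma \ref{lem:win}, with $C_0=0$, gives \eqref{eq:win} with $\Gamma(N)=C(\log_22N)^{h+1-2/p}$. By Proposition \ref{prop:red}, $e_n>(1+\eps)\sigma_{m,\Qc}(f)$ implies
\[
n\le C\eps^{-p'}m(\log_22n)^\beta .
\]
Since $(\log_22n)^\beta\le C\sqrt n$, we first get $n\le C\eps^{-2p'}m^2$. Inserting this into the logarithm gives $n<C_\eps m(\log_22m)^\beta$.
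\end{IEEEproof}

\begin{IEEEproof}\emph{(Corollary \ref{cor})}
\emph{(i)} By the Kadec--Pe{\l}czy\'nski theorem \cite{KP62}, a normalized unconditional basic sequence in $L_p(0,1)$, $p>2$, is either equivalent to the canonical basis of $\ell_2$, or has a subsequence equivalent to that of $\ell_p$. The first case cannot occur for a basis of $L_p$, which is not isomorphic to a Hilbert space. Democracy then gives \eqref{eq:dem} with $h=0$.

\emph{(ii)} The tensor-product Haar basis is unconditional, and it satisfies \eqref{eq:dem} with $h=(d-1)(1/2-1/p)$ \cite{Woj00}.
\end{IEEEproof}

\section{Conclusions}

We proved that $O(m)$ iterations of WCGA match the best $m$-term error in $L_p$, $2<p<\infty$, for the Haar system and for rapidly decaying wavelet systems. This order is optimal. It replaces the bound $O(m^{2-2/p})$ and completes the solution of Temlyakov's Problem 7.2. The bound is unchanged when the algorithm starts from a support containing any number of wrong atoms.

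For general greedy bases and for the tensor-product Haar system, we reduced the bound to $m$ times a power of $\log m$. Whether a logarithmic factor is needed for some greedy basis, and what its exact power is in the tensor-product case, remain open.

\appendices

\section{Proof of the results of Section \ref{sec:red}}\label{app:red}

\begin{IEEEproof}\emph{(Lemma \ref{lem:win})}
Set
\[
M\triangleq\min_{t\in T}M_t,\qquad c\triangleq\frac{\tau}{c_p(C_0+1)}\le1,\qquad\lambda\triangleq\frac{e_{t_0}}{\Lambda N^{1/p}} .
\]
If $\lambda>cM^{p'-1}$, then $M<(\lambda/c)^{p-1}\le c^{1-p}e_{t_0}^{p-1}N^{-1/p'}$, and the result holds.

Otherwise, $\lambda\le cM_t^{p'-1}$ for all $t\in T$. Then $\lambda^2M_t^{2-p'}\le c\lambda M_t$ and $\lambda^p\le c^{p-1}\lambda M_t\le c\lambda M_t$. Inserting these bounds and \eqref{eq:avg} into \eqref{eq:step}, we get
\[
e_t^p-e_{t+1}^p\ge(p-1)\tau\lambda M_t-c_p\lambda^2k_t\ge\tau\lambda M-c_p\lambda^2k_t .
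\]
We sum over $t\in T$ and use $\lambda^2\sum_{t\in T}k_t\le e_{t_0}^p$. This gives $\tau N\lambda M\le(1+c_p)e_{t_0}^p$, that is,
\[
N^{1/p'}M\le(1+c_p)\,\tau^{-1}\Lambda\,e_{t_0}^{p-1}.
\]
\end{IEEEproof}

\section{Proof of the results of Section \ref{sec:wav}}\label{app:wav}

\begin{IEEEproof}\emph{(Lemma \ref{lem:wt})}
By (W2) and the Riesz--Thorin theorem, there is a constant $K$ such that $\|P_Au\|_q\le K\|u\|_q$ for all finite $A$, all complex-valued $u$ and all $q\in[3/2,4p/3]$.

We first bound the kernel of $P_A$ away from the diagonal. For any $x$, $y$ and $i$, one of $|x-x_i|$ and $|y-x_i|$ is at least $|x-y|/2$. Using (W1) and \eqref{eq:scale} at each scale $2^{-j}\ell$, we get, for $|x-y|\ge\ell$,
\[
\sum_{i\in A}|\psi_i(x)\psi_i^*(y)|\le\ell^{-d}\omega_1(|x-y|/\ell),\qquad\omega_1(\xi)\triangleq C\sum_{j\ge0}2^{jd}\omega(2^{j-1}\xi).
\]
On $[1,\infty)$, the function $\omega_1$ decays faster than any power. By dominated convergence, we can choose $R=R(a)\ge a$ such that
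\begin{align}\label{eq:R}
\int_{|x|\ge1}\omega_1(|x|)\,(1+|x|/R)^a\,dx\le K'\triangleq1+\int_{|x|\ge1}\omega_1(|x|)\,dx .
\end{align}
The triangle inequality gives
\begin{align}\label{eq:slow}
|\varphi(x)-\varphi(y)|\le a\log\Big(1+\frac{|x-y|}{R\ell}\Big)\le\frac{|x-y|}{\ell}.
\end{align}

Partition $\R^d$ into the dyadic cubes $D$ of side $\ell$. On each $D$, write
\[
P_Au=P_A(u\one_{3D})+P_A(u\one_{\R^d\setminus3D}).
\]
By \eqref{eq:slow}, $\varphi$ varies by at most $3$ on $3D$. Hence the first terms satisfy
\[
\sum_D\int_D|e^{\theta\varphi}P_A(u\one_{3D})|^q\le(e^3K)^q\sum_D\int_{3D}|e^{\theta\varphi}u|^q=3^d(e^3K)^q\|e^{\theta\varphi}u\|_q^q .
\]
For $x\in D$, the kernel bound and \eqref{eq:slow} show that the second term, multiplied by $e^{\theta\varphi(x)}$, has modulus at most
\[
\int_{|x-y|\ge\ell}\ell^{-d}\omega_1\Big(\frac{|x-y|}{\ell}\Big)\Big(1+\frac{|x-y|}{R\ell}\Big)^a\,e^{\theta\varphi(y)}|u(y)|\,dy .
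\]
By \eqref{eq:R} and Young's convolution inequality, this function of $x$ has $L_q$ norm at most $K'\|e^{\theta\varphi}u\|_q$. We can therefore take $C_1=3^de^3K+K'$, which is independent of $a$.
\end{IEEEproof}

\begin{IEEEproof}\emph{(Lemma \ref{lem:comm})}
Let $X\triangleq\int(|r|^s+|v|^s)w$, which we may assume finite. For complex $z$ with $|z|<1/2$, define
\[
u_z\triangleq\sgn(v)\,|v|^{1-z}e^{-z\varphi},\qquad F_z\triangleq\sgn(r)\,|r|^{s-1+z}e^{(z-\eta)\varphi},
\]
with the value zero where $v$, respectively $r$, vanishes. Set
\[
\Theta(z)\triangleq\int F_z\,P_Au_z=\sum_{i\in A}\Big(\int u_z\psi_i^*\Big)\Big(\int F_z\psi_i\Big).
\]
The function $v$ is bounded, and $|F_z|\le(1+|r|^p)e^{\varphi}$. Moreover, $e^{\varphi}$ grows polynomially, while $\psi_i$ and $\psi_i^*$ are bounded and decay rapidly. By dominated convergence, $\Theta$ is holomorphic on $|z|<1/2$.

Since $u_0=v$ and $P_Av=0$, we have $\Theta(0)=0$. Since $F_\eta=J(r)$ and $u_\eta=|v|^{-\eta}v\,w$, the quantity to be bounded is $|\Theta(\eta)|$.

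Let $|z|\le1/4$, and set
\[
\xi\triangleq\operatorname{Re}z,\qquad q\triangleq\frac{s}{1-\xi},\qquad\theta\triangleq\xi-\frac{\eta}{q}.
\]
Then $q\in[3/2,4p/3]$ and $|\theta|\le1$, and the conjugate exponent is $q'=s/(s-1+\xi)$. A direct computation gives
\[
e^{\theta\varphi}|u_z|=(|v|^sw)^{1/q},\qquad e^{-\theta\varphi}|F_z|=(|r|^sw)^{1/q'} .
\]
By H\"older's inequality and Lemma \ref{lem:wt},
\[
|\Theta(z)|\le\|e^{-\theta\varphi}F_z\|_{q'}\,\|e^{\theta\varphi}P_Au_z\|_q\le C_1X^{1/q'}X^{1/q}=C_1X .
\]
The Schwarz lemma on the disc $|z|\le1/4$ yields $|\Theta(\eta)|\le4\eta C_1X$.
\end{IEEEproof}

\section{Proof of the results of Section \ref{sec:unc}}\label{app:unc}

\begin{IEEEproof}\emph{(Lemma \ref{lem:RM})}
For real $a$ and $b$, the weighted arithmetic--geometric mean inequality gives $p|a||b|^{p-1}\le(p-2)|b|^p+2|ab|^{p/2}$. Hence
\[
|a|^p-|b|^p-pJ(b)(a-b)\ge\big(|a|^{p/2}-|b|^{p/2}\big)^2 .
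\]
Let $\zeta_k\triangleq|r_{t_0+k}|^{p/2}$ for $0\le k<N$. For $k<k'$, we apply the last inequality with $a=r_{t_0+k}$ and $b=r_{t_0+k'}$, and we integrate. Since $r_{t_0+k}-r_{t_0+k'}\in\Psi_{\Qc_{t_0+k'}}$, the linear term vanishes by \eqref{eq:orth}. We obtain
\begin{align}\label{eq:incr}
\|\zeta_k-\zeta_{k'}\|_2^2\le e_{t_0+k}^p-e_{t_0+k'}^p .
\end{align}

Let $L\triangleq\lceil\log_2N\rceil$. For $0\le l<L$, define
\[
\Delta_l\triangleq\Big(\sum_{j\ge0:\ (j+1)2^l<N}\big(\zeta_{(j+1)2^l}-\zeta_{j2^l}\big)^2\Big)^{1/2}.
\]
The bounds \eqref{eq:incr} telescope, so that $\|\Delta_l\|_2\le e_{t_0}^{p/2}$. By the binary expansion of $k$, the difference $\zeta_k-\zeta_0$ is a sum of such increments, with at most one for each $l$. Therefore
\[
V^{p/2}=\max_k\zeta_k\le\zeta_0+\sum_{l<L}\Delta_l .
\]
Taking $L_2$ norms gives $\|V\|_p^{p/2}\le(L+1)e_{t_0}^{p/2}$, and $L+1\le2\log_22N$.
\end{IEEEproof}

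\end{document}
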